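\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\Sieve}{\textsc{Sieve}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\inorm}[1]{\|#1\|_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tz}{\tilde z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Optimal List Size for Minimal Skewed Subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a distribution on the Boolean hypercube. A subcube is minimal skewed if its probability under $\psi$ deviates from uniform by a relative amount $\gamma$, while every larger subcube deviates in that direction by at most $(1-\eps)\gamma$. Gopalan, Levin and Wieder showed that there are at most $k^{O(k)}(L\cdot\poly(1/\eps,1/\gamma))^k$ such subcubes of codimension at most $k$, where $L=\ln(e\inorm{\psi})$.

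We remove the factor $k^{O(k)}$, and determine the worst-case list size up to a factor $2^{O(k)}$, simultaneously in $k$, $L$, $\eps\in(0,1]$ and $\gamma\in(0,1/2]$. The answer depends on the sign of the skew. For constant $\eps$ and $\gamma$, it is $(1+L/k)^k$ for positive skew and $L^k$ for negative skew. The upper bounds come from an entropy analysis of a process that repeatedly thins a random restriction. Given query access to $\psi$, this process finds the subcubes in polynomial time for $k=O(\log n)$ when the other parameters are constant.
\end{abstract}

\section{Introduction}

Suppose that a distribution $\psi$ on $\pmo^n$ ought to look uniform on every small set of coordinates, and that we wish to list the places where it does not. A subcube $C$ of codimension $j$ is obtained by fixing $j$ coordinates. Its \emph{skew} is
\[ \Skew(C)=2^j\Pr_{x\sim\psi}[x\in C]-1, \]
the relative error of the uniform prediction. Listing every subcube of large skew is wasteful, since one biased coordinate passes its skew on to $\Omega_k(n^{k-1})$ subcubes of codimension $k$.

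Gopalan, Levin and Wieder \cite{GLW} therefore proposed to list only those subcubes whose skew is not explained by a \emph{parent}, that is, by a strictly larger subcube. A subcube is \emph{$(\gamma,\eps)$-minimal skewed} if its skew is at least $\gamma$ and all its parents have skew at most $(1-\eps)\gamma$. It is \emph{$(-\gamma,\eps)$-minimal skewed} if its skew is at most $-\gamma$ and all its parents have skew at least $-(1-\eps)\gamma$. Here $\gamma>0$ and $\eps\in(0,1]$.

Let $\inorm{\psi}=2^n\max_x\Pr_\psi[x]$ and $L=\ln(e\inorm{\psi})$. The main theorem of \cite{GLW} bounds the number of minimal skewed subcubes of codimension at most $k$ by
\begin{equation}\label{eq:glw}
k^{O(k)}\big(L\cdot\poly(1/\eps,1/\gamma)\big)^k,
\end{equation}
whatever the dimension $n$. Our goal is to find the true size of this list.

\subsection{Motivation}

In the applications described in \cite{GLW}, a skewed subcube is an intersectional group on which a classifier errs unusually often, or a sparse region whose points are anomalies. The list is meant to be inspected by a person, and its length is a lower bound on the time needed to produce it. So it matters how quickly the list can grow with the number $k$ of attributes. Even when $L$, $\eps$ and $\gamma$ are constants, \eqref{eq:glw} allows growth like $k!$. We will see that the growth is only exponential.

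\section{Our Results}

Our bounds are stated in terms of the gap $\delta=\eps\cdot\min(\gamma,1)$ and the two quantities
\begin{equation}\label{eq:R}
R_+=\frac{L}{k\delta^2}+\ln\frac{e}{\delta},\qquad\qquad R_-=\frac{L}{k\delta^2}+\ln\frac{e}{\delta}+L .
\end{equation}
All implied constants are absolute.

\begin{theorem}\label{thm:main}
Every distribution $\psi$ on $\pmo^n$ has at most $2^{O(k)}R_+^k$ many $(\gamma,\eps)$-minimal skewed subcubes of codimension at most $k$, and at most $2^{O(k)}R_-^k$ many $(-\gamma,\eps)$-minimal skewed subcubes of codimension at most $k$.
\end{theorem}

For constant $\eps$ and $\gamma$, the two bounds are $2^{O(k)}(1+L/k)^k$ and $2^{O(k)}L^k$. In particular, the list for positive skew has size $2^{O(k)}$ even when $\inorm{\psi}$ is as large as $2^k$.

Every term in \eqref{eq:R} is necessary. When $\delta$ is very small, one of the $k$ factors can be lowered a little further. Doing so gives the exact answer.

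\begin{theorem}\label{thm:tight}
Let $k\ge2$, $L\ge10$, $\gamma\in(0,1/2]$ and $\eps\in(0,1]$, and put $\tau=\max(\gamma,k\eps-1)$. Over all $n$ and all distributions on $\pmo^n$ with $\ln(e\inorm{\psi})\le L$, the maximum number of $(\pm\gamma,\eps)$-minimal skewed subcubes of codimension at most $k$ is within a factor $2^{O(k)}$ of
\[ \frac{L}{\tau^2}\cdot R_\pm^{\,k-1}. \]
\end{theorem}

Thus Theorem \ref{thm:main} is itself tight in this range whenever $\delta\ge2^{-O(k)}$. For $\gamma>1/2$ we have the upper bounds of Theorem \ref{thm:main}, but we do not determine the exact order.

The proof of \eqref{eq:glw} grows a subcube by guessing one heavy Fourier coefficient at a time, and it loses a power of $k$ for each coordinate. We work in the opposite direction. We start from a random restriction that fixes about a $1/R_\pm$ fraction of all coordinates. With probability at least $(2R_\pm)^{-k}$ it contains the $k$ literals that define a given subcube $C$. We then erase coordinates at random, while protecting those on which $\psi$ visibly depends. Minimality makes the coordinates of $C$ visible, and the bound on $\inorm{\psi}$ ensures that few others are. As a result we end at $C$ with probability $2^{-O(k)}R_\pm^{-k}$, which bounds the number of such $C$.

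This process can be run efficiently if we may query the values of $\psi$.

\begin{theorem}\label{thm:alg}
Let $\gamma\le1$. Given query access to $\psi$ and a bound $M\ge\inorm{\psi}$, one can with high probability output a list containing all $(\gamma,\eps)$- and $(-\gamma,\eps)$-minimal skewed subcubes of codimension at most $k$, in time $2^{O(k)}R_-^k\cdot\poly(n,M,1/\delta)$. Here $R_-$ is computed with $L=\ln(eM)$.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{GLW}, and we know of no later improvement to \eqref{eq:glw}. That paper also gives lists of size $\Omega_k(L^k)$ for particular values of $\gamma$ and $\eps$, using a point mass and the Tribes function. Tribes appears in one of our constructions too. For sample access it gives an algorithm based on \cite{Valiant}, and a reduction from sparse noisy parity. We do not address that model.

One correction is needed when comparing the bounds. The explicit bound for positive skew in the arXiv version of \cite{GLW} is $k^{O(k)}(L/\eps^2\gamma)^k$. It rests on a lemma that applies the AM--GM inequality in the wrong direction, and Theorem \ref{thm:tight} with $k=2$, $\eps=1/2$ and $\gamma\to0$ shows that it fails. Once that step is repaired, their argument gives $k^{O(k)}(L/\delta^2)^k$, so \eqref{eq:glw} is unaffected.

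Hiding a set inside a sparse random set, and paying geometrically decreasing costs over several rounds, are ideas from work on sunflowers and thresholds \cite{ALWZ,Rao,MNSZ,PP}. That sensitive coordinates are cheap to describe is the idea behind the satisfiability coding lemma \cite{PPZ}. A factor $k^{O(k)}$ was also removed from the DNF sparsification bound of \cite{GMR}, by \cite{LZ,LWZ}. Those results concern approximation of a given formula, whereas we count subcubes for an arbitrary nonnegative function. We also use the entropy proof of the level-1 inequality \cite{IMR}, Shearer's inequality \cite{CGFS}, and a sequential coupling in the style of Marton \cite{Marton}.

\medskip
\textbf{Outline of the paper.} Section \ref{sec:defs} sets up notation, and Section \ref{sec:entropy} states two entropy inequalities. Section \ref{sec:comb} proves Theorems \ref{thm:main} and \ref{thm:tight}. Section \ref{sec:query} proves Theorem \ref{thm:alg}. Three routine proofs are left to Appendix \ref{sec:missing}.

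\section{Definitions}\label{sec:defs}

\paragraph{Distributions.} We identify a distribution $\psi$ with its density relative to the uniform distribution, so that $\psi$ has mean $1$. We write $\KL$ for relative entropy, measured in nats. Every $f:\pmo^n\to\mathbb R$ extends to a multilinear function on $[-1,1]^n$,
\[ f(z)=2^{-n}\sum_{x\in\pmo^n} f(x)\prod_j(1+z_jx_j). \]
Let $z^{-j}$ be $z$ with coordinate $j$ set to zero. Then $f(z)=f(z^{-j})+z_j\partial_jf(z)$, and $\partial_jf(z)$ does not depend on $z_j$.

\paragraph{Subcubes.} A \emph{restriction} is a vector in $\{-1,0,1\}^n$, with $0$ marking a free coordinate. For $x\in\pmo^n$ and $V\subseteq[n]$, the restriction $x_V$ agrees with $x$ on $V$ and is zero elsewhere. We write a subcube as $C=(K,y)$, where $y$ is a restriction with support $K$. We write $f(C)=f(y)$ for the \emph{average} of $f$ over $C$. Thus $\Skew(C)=\psi(C)-1$.

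\begin{definition}[Planted restriction]
For $C=(K,y)$ and $q\in[0,1]$, a restriction $z\sim\cP_q(C)$ agrees with $y$ on $K$. Each other coordinate is independently a uniform sign with probability $q$, and zero otherwise.
\end{definition}

By multilinearity, $\E f(z)=f(C)$ for $z\sim\cP_q(C)$. The \emph{thickening} $\tz$ of $z$ replaces each zero, independently with probability $1/2$, by a uniform sign. If $z\sim\cP_q(C)$, then $\tz\sim\cP_p(C)$ with $p=(1+q)/2$. We always have $q\le1/2$, so $1/(1-p)\le4$.

\section{Entropy Inequalities}\label{sec:entropy}

The first inequality says that a distribution with bounded density has few biased coordinates.

\begin{lemma}\label{lem:level1}
Let $x$ be drawn from a distribution on a subcube whose density, relative to the uniform distribution on that subcube, is at most $M$. For each free coordinate $j$, let $\beta_j=\E[x_j\mid x_1,\dots,x_{j-1}]$. Then $\sum_j\E\beta_j^2\le2\ln M$. Consequently, if $0\le f\le M$ and $z$ is a restriction with $f(z)>0$, then
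\[ \sum_{j:\,z_j=0}\left(\frac{\partial_jf(z)}{f(z)}\right)^2\le2\ln\frac{M}{f(z)} . \]
\end{lemma}

The second says that a sparse restriction reveals little about a bounded nonnegative random variable. The error is logarithmic in the ratio of the maximum to the mean, and this is the source of the term $\ln(e/\delta)$.

\begin{lemma}\label{lem:sparse}
Let $z\sim\cP_q(C)$ and let $\tz$ be its thickening. Let $U\in[0,M]$ be a random variable with mean $a>0$ that is conditionally independent of $z$ given $\tz$. Then
\[ \Pr\big[\,|\E[U\mid z]-a|\ge a/2\,\big]\le20\,q\ln(M/a). \]
\end{lemma}

\section{Combinatorial Bounds for Minimal Skewed Subcubes}\label{sec:comb}

We prove two statements about arbitrary nonnegative functions. In both, $M\ge1$, $L=\ln(eM)$, $\delta\in(0,1]$, and $R_\pm$ are given by \eqref{eq:R}.

\begin{theorem}[Bound for Positive Skew]\label{thm:pos}
Let $f:\pmo^n\to[0,M]$. At most $2^{O(k)}R_+^k$ subcubes $C$ of codimension at most $k$ satisfy $f(C)\ge1$ and $f(D)\le(1-\delta)f(C)$ for every parent $D$.
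\end{theorem}

\begin{theorem}[Bound for Negative Skew]\label{thm:neg}
Let $f:\pmo^n\to[0,M]$. At most $2^{O(k)}R_-^k$ subcubes $C=(K,y)$ of codimension at most $k$ satisfy $f(C)\le1$ and $|\partial_if(y)|\ge\delta$ for every $i\in K$.
\end{theorem}

Theorem \ref{thm:main} follows by taking $f=\psi$. Indeed, if $C$ is $(\gamma,\eps)$-minimal skewed, then every parent has $\psi(D)/\psi(C)\le1-\eps\gamma/(1+\gamma)\le1-\delta/2$. If $C$ is $(-\gamma,\eps)$-minimal skewed, then $\gamma\le1$ and $\psi(y^{-i})-\psi(y)\ge\delta$ for all $i\in K$.

Both proofs have two steps.
\begin{enumerate}
\item We show that a family of subcubes is small if a single test can roughly recognize the fixed coordinates of each member inside a planted restriction.
\item We construct such a test from $f$. The construction depends on the sign of the skew.
\end{enumerate}

\subsection{The sieve}

\begin{definition}[Tests and their cost]
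A \emph{test} $T$ is a randomized map sending each restriction $z$ to a subset of $\supp(z)$. It has \emph{cost} at most $c$ on $C=(K,y)$ at density $q$ if there is a \emph{guided} test $T'$, which may depend on $C$, such that for $z\sim\cP_q(C)$,
\[ \E\,\KL\big(T'(z)\,\|\,T(z)\big)+\E|K\setminus T'(z)|+\E|T'(z)\setminus K|\le c. \]
We call the three terms the divergence, the misses and the false alarms.
\end{definition}

\begin{algorithm}[ht]
\caption{$\Sieve(R,\{T_q\},t^*)$}
\begin{algorithmic}[1]
\State Let $q_t=2^{-t}/R$. Draw $z^0\sim\cP_{q_0}(\pmo^n)$. No coordinate is marked.
\For{$t=0,\dots,t^*-1$}
\State Draw $B_t$ from $T_{q_t}(z^t)$.
\State Mark each unmarked element of $B_t$ independently with probability $1/2$.
\State Obtain $z^{t+1}$ by zeroing each unmarked coordinate independently with probability $1/2$.
\EndFor
\State \Return $z^{t^*}$.
\end{algorithmic}
\end{algorithm}

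\begin{lemma}\label{lem:sieve}
Let $\cF$ be a family of subcubes of codimension at most $k$, and let $R\ge2$. Suppose that for every $q\in(0,1/R]$ there is a test $T_q$ whose cost at density $q$ is at most $Ak(qR)^{1/4}$ on every member of $\cF$. Put $E=k\ln(4R)+7Ak$. If $2^{t^*}\ge n(E+2)$, then $\Sieve$ returns each member of $\cF$ with probability at least $e^{-E-2}$. In particular, $|\cF|\le e^{E+2}$.
\end{lemma}

\begin{proof}
Fix $C=(K,y)\in\cF$. Consider a guided run which draws $z^0\sim\cP_{q_0}(C)$, uses the guided tests, and marks exactly the unmarked elements of $B_t\cap K$. It never zeroes a coordinate of $K$, and zeroes each other coordinate with probability $1/2$. In this run, $z^t\sim\cP_{q_t}(C)$ for all $t$.

We use the chain rule to bound the relative entropy of the guided run with respect to a true run. Drawing $z^0$ contributes $|K|\ln(2R)$. In round $t$, drawing $B_t$ contributes the divergence of the test. Marking contributes $\ln2$ for each element of $B_t\setminus K$ and for each newly marked coordinate. Zeroing contributes $\ln2$ for each unmarked coordinate of $K$, and all of these lie in $K\setminus B_t$. At most $k$ coordinates are ever marked, so the total is at most
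\[ k\ln(2R)+k\ln2+\sum_{t\ge0}Ak\,2^{-t/4}\le E. \]
The guided run returns $y$ with probability $P\ge1-nq_{t^*}\ge1-1/(E+2)$. If the true run returns $y$ with probability $Q$, then data processing gives $P\ln(1/Q)-\ln2\le E$. Hence $\ln(1/Q)\le E+2$.
\end{proof}

\subsection{Positive skew}

We prove Theorem \ref{thm:pos}, and may assume that $f$ is not identically zero. Let $R=2R_+$, $q\le1/R$ and $\lambda=qR$. Then
\begin{equation}\label{eq:q}
qL\le\lambda k\delta^2\qquad\text{and}\qquad q\ln(1/\delta)\le\lambda .
\end{equation}
Set $\eta=\delta\sqrt\lambda/4$, $\rho=1-2\eta$ and $N=\lceil\delta^{-1}\lambda^{-1/4}\rceil$. For a restriction $u$, define the \emph{score}
\[ \kappa_i(u)=\max\big(0,\,1-f(u^{-i})/f(u)\big)\in[0,1], \]
with $\kappa_i(u)=0$ if $f(u)=0$.

\paragraph{The test.} Given $z$, draw $N$ independent pairs $(x,V)$. The point $x$ has law
\[ Q_z(x)=\frac{2^{-n}f(x)\prod_j(1+\rho z_jx_j)}{f(\rho z)}. \]
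The set $V$ is independent of $x$. It contains $\supp(z)$, and it contains each other coordinate independently with probability $1/2$. Let $\sigma_i$ be the average of $\kappa_i(x_V)$ over the $N$ pairs. Return $\{i\in\supp(z):\sigma_i\ge\delta/4\}$.

\paragraph{The guided test.} Fix $C=(K,y)$ as in the theorem. Draw $x\in C$ with density $f/f(C)\le M$, and let $\beta_j$ be as in Lemma \ref{lem:level1}. We couple $x$ to a nearby uniform point $w\in C$. Given $x$, obtain $w$ by flipping each coordinate $j\notin K$ independently with probability
\[ \eta_j=\eta+\rho\cdot\frac{\max(0,x_j\beta_j)}{1+|\beta_j|}. \]
Given $x_{<j}$, the mean of $x_j\max(0,x_j\beta_j)$ is $\beta_j(1+|\beta_j|)/2$. Therefore
\[ \E[w_j\mid x_{<j},w_{<j}]=\E[x_j(1-2\eta_j)\mid x_{<j}]=\rho\beta_j-\rho\beta_j=0, \]
and $w$ is indeed uniform on $C$.

Independently of $(x,w)$, let $W$ contain $K$ and each other coordinate with probability $q$. Let $V$ contain $W$ and each other coordinate with probability $1/2$. Then $z=w_W$ has law $\cP_q(C)$, and $\tz=w_V$ is its thickening. The guided test is the same as the test, except that it draws its $N$ pairs from the conditional law of $(x,V)$ given $z$.

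We will use twice that $x_V$ has density $f/f(C)$ with respect to $\cP_p(C)$.

\begin{lemma}\label{lem:div}
The divergence is at most $34k\lambda^{1/4}$.
\end{lemma}
\begin{proof}
Given $z$, the set $V$ is independent of $x$ and has the same law in both tests. Let $P_z$ be the conditional law of $x$. Since $w$ is uniform on $C$, Bayes' rule gives, for $x\in C$,
\[ \frac{P_z(x)}{Q_z(x)}=\frac{f(\rho z)}{f(C)}\cdot(1-\eta)^{-|K|}\cdot\prod_{j\in W\setminus K}\frac{\Pr[w_j=z_j\mid x]}{(1+\rho z_jx_j)/2}. \]
We bound the expected logarithm of each of the three factors.

We have $\E f(\rho z)=f(\rho y)$. This is an average of the values of $f$ on $C$ and its parents, so it is at most $f(C)$. By Jensen's inequality, the first factor contributes at most $0$. The second contributes at most $2\eta k$.

In the third, coordinate $j$ is present with probability $q$. It then contributes the relative entropy of a coin of bias $\eta_j$ with respect to a coin of bias $\eta$, which is at most
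\[ \frac{(\eta_j-\eta)^2}{\eta(1-\eta)}\le\frac{2\beta_j^2}{\eta}. \]
By Lemma \ref{lem:level1}, the third factor contributes at most $4qL/\eta$.

By \eqref{eq:q}, the sum is at most $17k\delta\sqrt\lambda$. There are $N\le2\delta^{-1}\lambda^{-1/4}$ independent pairs, and the lemma follows by data processing.
\end{proof}

\begin{lemma}\label{lem:miss}
The expected number of misses is at most $28k\lambda^{1/4}$.
\end{lemma}
\begin{proof}
Fix $i\in K$ and let $U=\kappa_i(x_V)$. Then
\[ \E U\ge1-\frac{\E_{u\sim\cP_p(C)}f(u^{-i})}{f(C)}=1-\frac{f(y^{-i})}{f(C)}\ge\delta. \]
Given $\tz$, the restriction $z$ is a random thinning of $\tz$ that is independent of $(x,V)$. So Lemma \ref{lem:sparse} applies. It shows that $a_z=\E[U\mid z]$ is at least $\delta/2$, except with probability $20q\ln(1/\delta)\le20\lambda$.

Given such a $z$, the average $\sigma_i$ has mean $a_z$ and variance at most $a_z/N$. By Chebyshev's inequality, $\sigma_i<\delta/4$ with probability at most $4/(Na_z)\le8\lambda^{1/4}$.
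\end{proof}

\begin{lemma}\label{lem:false}
The expected number of false alarms is at most $128k\lambda$.
\end{lemma}
\begin{proof}
For $j\notin K$, let $b_j=\partial_jf(x_V)/f(x_V^{-j})$. If $j\in V$, then $f(x_V)=(1+x_jb_j)f(x_V^{-j})$, and so $\kappa_j(x_V)\le|b_j|$. By Markov's inequality and convexity, the expected number of false alarms is at most $16\delta^{-2}\,\E\sum_{j\in W\setminus K}b_j^2$.

Now $b_j$ is independent of whether $j$ lies in $W$ or in $V$. So Lemma \ref{lem:level1} gives
\[ \E\sum_{j\in W\setminus K}b_j^2=\frac{q}{1-p}\,\E\sum_{j\notin V}b_j^2\le8q\,\E\ln\frac{M}{f(x_V)}\le8qL. \]
The last step uses Jensen's inequality and $\E[1/f(x_V)]\le1/f(C)\le1$. The lemma follows from \eqref{eq:q}.
\end{proof}

By Lemmas \ref{lem:div}--\ref{lem:false}, the cost is at most $190k\lambda^{1/4}$. Lemma \ref{lem:sieve} completes the proof of Theorem \ref{thm:pos}.

\subsection{Negative skew}\label{sec:neg}

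We prove Theorem \ref{thm:neg}. Here the parents of $C$ may be much heavier than $C$, so the proof of Lemma \ref{lem:div} breaks down. On the other hand, $R=R_-$ is at least $L$, and at densities below $1/L$ no guidance is needed.

Add $1$ to $f$. This does not change its derivatives, and now $1\le f\le e^L$ and $f(C)\le2$.

\paragraph{The test.} Given $z$, let $\sigma_i=\E\big[\,|\partial_if(\tz)|\;\big|\;z\big]$. If $f(z)>3$, return the empty set. Otherwise return $\{i\in\supp(z):\sigma_i\ge\delta/2\}$.

\begin{lemma}\label{lem:negcost}
For $q\le1/R$, this test has cost $O(kqR)$ on every subcube in Theorem \ref{thm:neg}.
\end{lemma}
\begin{proof}
We take $T'=T$, so the divergence is zero.

Lemma \ref{lem:sparse} with $U=f(\tz)$ gives $\Pr[f(z)>3]\le20qL$. For $i\in K$, we have $\E|\partial_if(\tz)|\ge|\partial_if(y)|\ge\delta$. So the same lemma gives $\Pr[\sigma_i<\delta/2]\le20q(L+\ln(1/\delta))$. Hence the expected number of misses is at most $40kqR$.

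For $j\notin K$, let $X_j=(\partial_jf(\tz))^2/f(\tz^{-j})$. If the test returns $j$, then
\[ \E[f(\tz^{-j})\mid z]=f(z^{-j})\le f(z)+|\partial_jf(z)|\le3+\sigma_j. \]
By Cauchy--Schwarz, it follows that $\E[X_j\mid z]\ge\sigma_j^2/(3+\sigma_j)\ge\delta^2/14$. Since $X_j$ is independent of $(z_j,\tz_j)$, Lemma \ref{lem:level1} gives
\[ \E\sum_{j\in\supp(z)\setminus K}X_j=\frac{q}{1-p}\,\E\sum_{j:\,\tz_j=0}X_j\le4q\cdot2L\cdot\E f(\tz)\le16qL. \]
So the expected number of false alarms is at most $224qL/\delta^2\le224kqR$.
\end{proof}

Since $qR\le1$, Lemmas \ref{lem:sieve} and \ref{lem:negcost} prove Theorem \ref{thm:neg}.

\subsection{Saving on one coordinate}

We now prove the upper bound in Theorem \ref{thm:tight}. Let $s\in\pmo$ be the sign of the skew, and write $R$ for the corresponding $R_\pm$. Replacing $k$ by $j\le k$ multiplies $R$ by at most $k/j$, and $(k/j)^j\le e^k$. So Theorems \ref{thm:pos} and \ref{thm:neg} give the bound $2^{O(k)}R^j$ for codimension at most $j$. As $L/\tau^2\ge1/k^2$, this takes care of all codimensions below $k$.

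Let $C=(K,y)$ be minimal skewed with $|K|=k$. For nonempty $S\subseteq K$, put $a_S=s\,\widehat\psi(S)\prod_{i\in S}y_i$, where $\widehat\psi(S)$ is the Fourier coefficient. The condition on $C$, and the sum of the conditions on its $k$ immediate parents, read
\[ \sum_Sa_S\ge\gamma\qquad\text{and}\qquad\sum_S(k-|S|)a_S\le k(1-\eps)\gamma. \]
Together they give $\sum_S(|S|-1)a_S\ge(k\eps-1)\gamma$. We conclude the following.
\begin{itemize}
\item If $\tau=\gamma$, some nonempty $S\subseteq K$ has $|\widehat\psi(S)|\ge2^{-k}\tau$.
\item If $\tau=k\eps-1$, some $S\subseteq K$ with $|S|\ge2$ has $|\widehat\psi(S)|\ge2^{-k}\tau\gamma/k$.
\end{itemize}
As in \cite{GLW}, we count such sets by the hypercontractive inequality \cite[Chapter 9]{OD}. It states that $\sum_S\theta^{|S|}\widehat\psi(S)^2\le\|\psi\|_{1+\theta}^2$ for $\theta\in[0,1]$, and the right side is at most $e^{2\theta L}$. Taking $\theta=d/(d+L)$ gives, for $1\le d\le k$,
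\[ \sum_{|S|=d}\widehat\psi(S)^2\le e^{2d}(1+L/d)^d\le2^{O(k)}(1+L/k)^d. \]
Given $S$ of size $d$ and the values of $y$ on $S$, apply Theorem \ref{thm:pos} or \ref{thm:neg} to $\psi$ with these coordinates fixed, without renormalizing. This leaves at most $2^{O(k)}R^{k-d}$ choices for $C$.

Finally, $1+L/k\le\min(2L,R)$. Summing over $d$, the total is $2^{O(k)}\tau^{-2}LR^{k-1}$ in the first case. In the second case it is $2^{O(k)}(\tau\gamma)^{-2}L^2R^{k-2}$, which suffices because $L/\gamma^2\le kR$.

\subsection{Tightness of the bounds}

It remains to prove the lower bound in Theorem \ref{thm:tight}. Keep $s$ and $R$ as above. Let $\ell=\lfloor L/10\rfloor$, and let $\Lambda=Ak^2$ for a large constant $A$. Every distribution below has $\inorm{\psi}\le12^\ell\le e^{L-1}$, and every subcube fixes its coordinates to $+1$. We must check that $s\cdot\Skew(C)\ge\gamma$, and that $s\cdot\Skew(D)\le\gamma-\delta$ for all parents $D$.

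\subsubsection*{Small gaps: $\delta\le1/\Lambda$}

Here $R=O(L/k\delta^2)$. We use distributions that imitate independent biased bits but have bounded density.

\begin{lemma}\label{lem:maj}
There is a constant $c>0$ such that the following holds. For each $\omega\in(0,1]$ there are an integer $m=\Theta(\omega^{-2})$ and distributions $g_\beta$ on $\ell m$ bits, for $|\beta|\le\omega$, with $\inorm{g_\beta}\le2^\ell$. If $D$ fixes $d$ bits to $1$, then $g_\beta(D)=1+d\beta$ for $d\le1$, and $g_\beta(D)=1+d\beta+O(d^2\omega^2)$ for $d\le c/\omega$.
\end{lemma}

Let $\zeta=\min(1,\Lambda\tau)$, and note that $\zeta\ge\Lambda\delta$. Define
\[ \alpha_0=s\big(\gamma+\zeta\delta-(k-1)(1+2\zeta)\delta\big),\qquad
\alpha=s\Big(\min\Big(\delta,\frac{\gamma-\delta}{k-1}\Big)-\zeta\delta\Big),\qquad\beta=20\delta, \]
and define $\beta_0$ by $(1+\alpha_0)\alpha+\beta_0\beta=s(1+2\zeta)\delta$.

We have $|\alpha|\le\delta$ and $|\alpha_0|\le\gamma+3k\delta\le\min(3/4,\zeta)$. The minimum in the definition of $\alpha$ falls short of $\delta$ only if $k\eps>1$. It then does so by $\gamma(k\eps-1)/(k-1)\le\min(\delta,2\tau\delta)\le\zeta\delta$. Hence $|\beta_0\beta|\le5\zeta\delta$, and so $|\alpha_0|+|\beta_0|\le\min(1,2\zeta)$.

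Take $g,m$ from Lemma \ref{lem:maj} with $\omega=21\delta$, and $g',m'$ with $\omega=\min(1,2\zeta)$. Let
\[ \psi(x',x)=\E_{\xi\in\pmo}\big[g'_{\alpha_0+\xi\beta_0}(x')\,g_{\alpha+\xi\beta}(x)\big]. \]
The error terms below are $O(k^2\delta^2)$, which is at most $\zeta\delta$ when $A$ is large. A subcube that fixes $d$ bits of $x$, where $1\le d\le k-1$, and no bit of $x'$ has
\[ s\cdot\Skew=sd\alpha+O(k^2\delta^2)\le\gamma-\delta. \]
A subcube that fixes $d\le k-1$ bits of $x$ and one bit of $x'$ has
\[ s\cdot\Skew=\gamma+\zeta\delta-(k-1-d)(1+2\zeta)\delta+O(k^2\delta^2). \]
This is at least $\gamma$ for $d=k-1$, and at most $\gamma-\delta$ for smaller $d$. So the number of minimal skewed subcubes is at least
\[ \ell m'\binom{\ell m}{k-1}\ge2^{-O(k)}\frac{L}{\tau^2}R^{k-1}. \]

\subsubsection*{Large gaps: $\delta>1/\Lambda$}

Here $L/\tau^2\le k\Lambda^2R$. So it is enough to obtain $2^{-O(k)}X^k$ subcubes for each summand $X$ of $R$.

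We will \emph{repeat} bits. Suppose we replace each of $j$ coordinates by $1+\lfloor\ell/j\rfloor$ copies that always agree. Then $\inorm{\psi}$ grows by a factor of at most $2^\ell$. Each minimal skewed subcube that fixes these coordinates yields at least $\max(1,\ell/j)^j$ such subcubes, one for each choice of copies.

Repeating all the bits of $1+s\gamma\xi_1\cdots\xi_k$ gives $\max(1,\ell/k)^k$ subcubes. This settles the case of bounded $k$, where $\delta=\Omega(1)$ and $R=O(L)$. So assume that $k$ is larger than a suitable constant. The next lemma lets us ignore normalization, at the price of $j$ coordinates.

\begin{lemma}\label{lem:embed}
Let $1\le j<k$, and let $G\ge0$ be a function of at most $\ell m$ bits with $\inorm{G}\le6^\ell$. Let $\cG$ be a family of subcubes, each fixing $k-j$ bits to $1$. Suppose that every $C\in\cG$ has $G(C)=1+s\gamma$, and $s(G(C)-G(D))\ge\delta$ for all its parents $D$. Put $\Delta=1+s\gamma-\E G$. If $2^j-1\ge4m|\Delta|$, then some distribution has at least $|\cG|(\ell/j)^j$ many $(s\gamma,\eps)$-minimal skewed subcubes of codimension $k$.
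\end{lemma}
\begin{proof}
Pad the input of $G$ to $\ell$ blocks of $m$ bits. Let $H(x)=\prod_b(1-s\bar x_b)$, where $\bar x_b$ is the average of block $b$. Then $0\le H\le2^\ell$ and $\E H=1$. Also $s(H(D)-1)\le-1/m$ whenever $D$ fixes a nonempty set of bits to $1$. For $\xi\in\pmo^j$, let
\[ \psi(\xi,x)=\begin{cases}G(x)&\text{if }\xi=(1,\dots,1),\\[2pt] 1+s\gamma\,\xi_1\cdots\xi_j+\dfrac{H(x)-1}{4}+\dfrac{\Delta}{2^j-1}&\text{otherwise.}\end{cases} \]
This is nonnegative because $\gamma\le1/2$, and it is at most $6^\ell$.

Fix $C\in\cG$, and let $D$ be $C$ or a parent of $C$. Consider the subcube in which $x\in D$, some $r$ bits of $\xi$ are free, and the others equal $1$. If $r=0$, the average of $\psi$ is $G(D)$. If $r\ge1$, it is
\[ 1+2^{-r}\big(G(D)-G(C)\big)+(1-2^{-r})\left(\frac{H(D)-1}{4}+\frac{\Delta}{2^j-1}\right). \]
When $D$ is the whole cube, this equals $1-\Delta\,(2^{j-r}-1)/(2^j-1)$. Taking $r=j$ shows that $\psi$ has mean $1$. Since $s\Delta>0$, it also shows that $s\cdot\Skew\le0$ for these subcubes. For every other $D$, both correction terms have sign $-s$ or vanish, so again $s\cdot\Skew\le0$.

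Hence the subcube with $r=0$ and $D=C$ is minimal skewed. Now repeat the bits of $\xi$.
\end{proof}

\paragraph{The summands $\ln(e/\delta)$ and $L$.} Let $w=\lfloor\log_2(1/\delta)\rfloor$ if $s=1$, and $w=\lfloor\log_2(1/\delta)\rfloor+\ell$ if $s=-1$. Take $k-j$ disjoint tribes of $w$ bits each. Let $\mathrm{Tribes}(x)$ indicate that some tribe is all $-1$, and put
\[ G=1+s\gamma-s\delta2^w\cdot\mathrm{Tribes}. \]
Then $0\le G\le2^{\ell+1}$. Let $\cG$ consist of the $w^{k-j}$ subcubes that fix one bit in each tribe. Tribes vanishes on these, and has average at least $2^{-w}$ on their parents.

We have $|\Delta|\le k\delta$ and $w/\ell=O(\log k)$. So Lemma \ref{lem:embed} applies with $m=O(k\log k)$ and $j=O(\log k)$. It gives $w^k(\ell/wj)^j\ge2^{-O(k)}w^k$ subcubes, as required.

\paragraph{The summand $L/k\delta^2$.} We may assume that $\delta$ is below a small constant and that $L/k\delta^2$ is above a large one, since otherwise the repeated parity suffices. Let $m=\lfloor c_1/\delta^2\rfloor$ and $j=\lceil c_2(k\delta+\log_2k)\rceil$, where $c_1\le1$ is a small constant and $c_2$ is a large one. Let $r=\lceil(k-j)/\ell\rceil$. By our assumptions, $j\le k/2$ and $r\le m/2$.

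Let $h:\pmo^m\to\{0,1\}$ indicate that at least $(m+r)/2$ bits equal $1$. Let $h_d$ be its average after $d$ bits are fixed to $1$. Then
\[ h_d-h_{d-1}=\tfrac12\Pr\big[\mathrm{Bin}(m-d,1/2)=\lceil(m+r)/2\rceil-d\big]. \]
This is $O(m^{-1/2})$ for $1\le d\le r$. It is $\Omega(m^{-1/2})$ if moreover $d\ge r-1$, since the target is then within $1$ of the mean.

On $\ell$ blocks $x^{(1)},\dots,x^{(\ell)}$ of $m$ bits, let $g(x)=\prod_b(1+\frac s2h(x^{(b)}))$. Let $\cG$ consist of the subcubes that fix $k-j$ bits, with $r$ or $r-1$ of them in each block. Then $|\cG|\ge(\ell m/2k)^{k-j}$. To see this, choose $k-j$ blocks and one bit in each if $\ell\ge k-j$, and otherwise use $\binom md\ge(m/r)^d$ in every block.

All $C\in\cG$ have the same average $g(C)$, so we may put $G=(1+s\gamma)g/g(C)\le6^\ell$. Freeing one bit of $C$ decreases $sG$ by $\Omega(m^{-1/2})$, which is at least $\delta$ when $c_1$ is small. Freeing more bits decreases it further.

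Also $\E G\le G(C)\,e^{O(k/\sqrt m)}=e^{O(k\delta)}$ and $m\le\Lambda^2$. So Lemma \ref{lem:embed} applies when $c_2$ is large. It gives at least $(\ell m/2k)^k\,m^{-j}$ subcubes. Finally,
\[ \ln (m^j)=O\big(k\delta\ln(1/\delta)+\log^2k\big)=O(k). \]
This completes the proof of Theorem \ref{thm:tight}.

\section{Finding the Subcubes with Queries}\label{sec:query}

The test of Section \ref{sec:neg} involves only averages under the uniform distribution, so it can be implemented with queries to $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The average of $\psi$ on a subcube is at most twice its average on an immediate parent. So a minimal skewed subcube of either sign has $\psi(C)\le4$. It therefore satisfies the hypotheses of Theorem \ref{thm:neg} for the function $\psi/4$ and the gap $\delta/4$. Below, $f=1+\psi/4$, and we write $\delta$ for this smaller gap.

Both $f(z)$ and $\partial_if(z)$ are averages of values or differences of values of $f$, and $\sigma_i$ is an average of $|\partial_if(\tz)|$. By Hoeffding's inequality, $\poly(n,M,1/\delta,\log(1/q))$ queries estimate $f(z)$ and all the $\sigma_i$ to within $\delta/8$, with failure probability at most $q/n$. Run the test on these estimates, with thresholds $4$ and $\delta/4$ in place of $3$ and $\delta/2$.

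When the estimates are accurate, the new test returns every coordinate that the old one does. Any coordinate $j$ that it returns has $f(z)\le5$ and $\sigma_j\ge\delta/8$. Inaccurate estimates add at most $q$ to the cost. So the proof of Lemma \ref{lem:negcost} still gives cost $O(kqR_-)$.

By Lemma \ref{lem:sieve}, one run of $\Sieve$ takes time $\poly(n,M,1/\delta)$ and returns each minimal skewed subcube with probability at least $2^{-O(k)}R_-^{-k}$. There are at most $3^n$ subcubes, so $n2^{O(k)}R_-^k$ independent runs find all the minimal ones with high probability.
\end{proof}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma \ref{lem:level1}]
The relative entropy of $x$ with respect to the uniform distribution on the subcube is at most $\ln M$. By the chain rule and Pinsker's inequality, it is at least $\frac12\sum_j\E\beta_j^2$. For the second claim, take the density $f/f(z)$ on the subcube defined by $z$. Under it, $\partial_jf(z)/f(z)=\E x_j=\E\beta_j$, and $(\E\beta_j)^2\le\E\beta_j^2$.
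\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $\pi$ be the law of $\tz$, which is a product measure. Let $\nu$ have density $\E[U\mid\tz]/a$ with respect to $\pi$. Then $\KL(\nu\|\pi)\le\ln(M/a)$.

By the chain rule, $\KL(\nu\|\pi)=\sum_{j\notin K}d_j$, where $d_j$ is the expected relative entropy of coordinate $j$ given the earlier coordinates. By the chain rule and convexity, the marginals on any set $S\subseteq[n]\setminus K$ satisfy $\KL(\nu_S\|\pi_S)\le\sum_{j\in S}d_j$.

We can generate $z$ from $\tz$ by keeping the coordinates in $K\cup S$ and zeroing the rest, where $S$ contains each $j\notin K$ independently with probability $q/p\le2q$. If $\tz$ is drawn from $\nu$, the resulting $z$ has density $\phi=\E[U\mid z]/a$ with respect to $\cP_q(C)$. By convexity and data processing,
\[ \E[\phi\ln\phi-\phi+1]\le\E_S\KL(\nu_S\|\pi_S)\le2q\ln(M/a). \]
The function $t\ln t-t+1$ is nonnegative, and exceeds $1/10$ when $|t-1|\ge1/2$. Markov's inequality completes the proof.
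\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maj}]
For odd $m$, let $u_d$ be the mean of the $\pm1$-valued majority function $\mathrm{Maj}$ on $m$ bits after $d$ bits are fixed to $1$. Then $u_0=0$, and for $1\le d\le(m+1)/2$,
\[ u_d-u_{d-1}=2^{-(m-d)}\binom{m-d}{(m-1)/2}. \]
So $u_1=\Theta(m^{-1/2})$, and $u_1=1$ when $m=1$. Take the largest odd $m$ with $u_1\ge\omega$, so that $m=\Theta(\omega^{-2})$.

The ratio of the increment at $d+1$ to the increment at $d$ is $1-(d-1)/(m-d)$. Hence $d-O(d^3/m)\le u_d/u_1\le d$ for $d\le m/2$. Define
\[ g_\beta(x)=\prod_{b=1}^\ell\Big(1+\frac{\beta}{u_1}\mathrm{Maj}(x^{(b)})\Big), \]
which is a distribution with density at most $2^\ell$. If $D$ fixes $d_b$ bits in block $b$, then $g_\beta(D)=\prod_b(1+\beta u_{d_b}/u_1)$. This equals $1+d\beta$ for $d\le1$. For $d\le c/\omega$, it equals $1+d\beta+O(\omega d^3/m+d^2\omega^2)=1+d\beta+O(d^2\omega^2)$.
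\end{proof}

\end{document}
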